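\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\wn}[2][k]{\lVert #2\rVert_{L^2_{#1}}}
\newcommand{\bn}[1]{\lVert #1\rVert_{\gamma,p}}
\newcommand{\sn}[1]{\lVert #1\rVert_{\infty}}
\newcommand{\qn}[1]{\Big\lVert #1\Big\rVert_{L^q(\Omega)}}
\newcommand{\rate}{\varrho_N}
\newcommand{\ratet}{\widetilde\varrho_N}
\DeclareMathOperator{\dive}{div}

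\title{A pathwise proof of the quantitative particle approximation of the
Vlasov(--Fokker--Planck)--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gouden\`ege, Olivera, Planas and Richard recently estimated the distance between
$N$ stochastic particles immersed in a viscous fluid and the
Vlasov(--Fokker--Planck)--Navier--Stokes system, in dimensions two and three.
We give a short proof of their theorem, with a sharper bound. The commutators
are bounded linearly by the error itself, so the \emph{a priori} estimates on
the particle density and on the random fluid velocity are not needed. After one
martingale is subtracted, a deterministic Gr\"onwall argument concludes.
The original proof uses moments of the initial velocities that are not listed
among its hypotheses. We keep one such moment explicit, and show by an example
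that the statement is false in general without a condition of this kind.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H30, 35Q30, 35Q84, 60K35.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Gouden\`ege, Olivera,
Planas and Richard~\cite{GOPR}, which justifies a kinetic model of thin sprays
from a cloud of noisy particles. On the torus $\T^d$, $d\in\{2,3\}$, the model
couples a fluid velocity $u_t(x)$ to a phase-space density $F_t(x,v)$:
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\Pi
 +\int_{\R^d}(u-v)F\dd v=0,\qquad \dive u=0,\\[2pt]
\partial_tF+v\cdot\nabla_xF+\dive_v\big((u-v)F\big)
 =\frac{\sigma^2}{2}\Delta_vF,\\[2pt]
(u_0,F_0)=(u^\circ,F^\circ).
\end{cases}
\end{equation}
Here $\Pi$ is the pressure, $\sigma\geq0$, and $u-v$ is the Stokes drag. Weak
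solutions were constructed in~\cite{BDGM,CKL}. For uniqueness, see
\cite{FLR2,HMMM}.

\medskip

At the microscopic level, $F$ is replaced by $N$ particles $Z^i=(X^i,V^i)$,
whose dependence on $N$ we leave implicit. They are driven by independent
$(\mathcal F_t)$-Brownian motions $B^i$:
\begin{equation}\label{eq:Part}
\begin{cases}
\partial_tu^N-\Delta u^N+(u^N\cdot\nabla)\chi(u^N)+\nabla\Pi^N
 +\frac1N\sum_{i=1}^N b^i_t\,\vartheta^{1,N}(x-X^i_t)=0,\\[2pt]
\dive u^N=0,\qquad u^N_0=u^{\circ,N},\\[2pt]
\mathrm dX^i_t=V^i_t\dd t,\qquad
\mathrm dV^i_t=b^i_t\dd t+\sigma_N\dd B^i_t,\qquad
b^i_t:=\chi\big(u^N_t(X^i_t)\big)-V^i_t .
\end{cases}
\end{equation}
In this system $\chi$ is a bounded cut-off, $\vartheta^{1,N}$ is a mollifier in
$x$, and $\sigma_N>0$. Given a mollifier $\vartheta^N$ in $z=(x,v)$, the object
to be compared with $F$ is
\[
F^N_t(z)=\frac1N\sum_{i=1}^N\vartheta^N(z-Z^i_t).
\]

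\medskip

Mollified empirical measures go back to Oelschl\"ager~\cite{Oel}, and rates for
singular moderate interactions can be found in~\cite{ORT}. Flandoli, Leocata
and Ricci~\cite{FLR1,FLR2} studied fluid-particle systems of the type
\eqref{eq:Part} and proved convergence, without a rate, for $d=2$ and
$\sigma>0$. The quantitative result is \cite[Theorem~2.1]{GOPR}, and we know of
no other proof of it. We obtain it in the following form; the precise statement
is Theorem~\ref{th:Bessel}.

\medskip
\noindent\textbf{Main result.}
Measure $u^N-u$ in the Bessel space $H^\gamma_p$ and $F^N-F$ in $L^2$ with the
weight $(1+|v|^2)^{k/2}$, uniformly on $[0,T]$. If the initial velocities have
bounded moments, the $L^q(\Omega)$ norm of the squared error is at most
\[
C_q\,e^{C\sigma_N^{-2}}\Big((\text{initial error})^2+N^{-2(\alpha-\beta)}
+N^{-2\beta(\gamma-\frac dp)}+N^{-(1-d\beta-(d+4)\alpha)}+\ratet^2\Big)
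+2\rate^2 .
\]
Here $N^{-\beta}$ and $N^{-\alpha}$ are the mollification scales in $x$ and
$v$, and $\rate,\ratet$ are the deterministic errors of~\cite{GOPR}. They
involve an auxiliary PDE with cut-off $\chi$ and diffusion parameter
$\sigma_N$.

\medskip

In~\cite{GOPR} the main commutator is bounded by the product of the norms of
$u^N$ and $F^N$. The proof therefore starts with moment estimates for these two
norms (Propositions~4.2 and~4.3 there). It expands a squared weighted norm by
It\^o's formula twice, once for $F^N$ and once for its distance to a mollified
PDE solution (Proposition~5.4 there). Three observations replace these steps.
\begin{enumerate}
\item The pair $(u^N,F^N)$ is an approximate solution of the auxiliary PDE, and
can be compared with the exact solution without mollifying the latter. By
action and reaction, a single remainder $R$ measures the error in the drag in
both equations.
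\item The remainders are linear in the error. Let $w$ and $f$ be the errors in
the fluid and in the density. If the deterministic drift is frozen in the
commutator, the cut-off gives $|R|\leq C(\epsilon_N+1\wedge\sn w)F^N$ with
$\epsilon_N\to0$. It then suffices to note that
\[
(\epsilon_N+1\wedge\sn w)(1+\|f\|)\leq C(\epsilon_N+\sn w+\|f\|).
\]
\item The martingale in the equation for $F^N$ is small even in a weighted
$H^1$ norm. It can therefore be subtracted and treated as a source term. The
error is then estimated path by path, and expectations are taken only at the
end.
\end{enumerate}

The norms, the auxiliary PDE, the use of $\alpha>\beta$ and the H\"older bound
on the commutator come from~\cite{GOPR}. Expressing the discrete drag through
velocity integrals of $F^N$ is an idea of~\cite{FLR2}. For first-order systems,
a commutator in which the limiting drift is frozen appears in~\cite{KOS}.
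Gr\"onwall's lemma with the supremum of a martingale as a source is the
classical method for fluid limits~\cite{Kurtz,DN}, and subtracting the noise is
a standard device for stochastic PDEs~\cite{BT}. What we add is the combination
above, which closes the estimate with two linear lemmas.

\paragraph{Organisation of the paper.}
Section~\ref{sec:main} contains the statements and compares them with those
of~\cite{GOPR}. The two linear lemmas are proved in Section~\ref{sec:PDE}. In
Section~\ref{sec:part} we bound the remainders and the martingale.
Section~\ref{sec:proofs} proves the main theorem and deduces convergence in
energy norm. No result of~\cite{GOPR} is used in these proofs.
Appendix~\ref{app}, on which the proofs do not depend, shows that a condition
on the initial velocities is needed.

\section{Notations and main results}\label{sec:main}

\subsection{Notations and definitions}\label{subsec:not}

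We fix $T>0$ and $d\in\{2,3\}$, and write $\T^d=\R^d/\mathbb Z^d$ and
$\jv=(1+|v|^2)^{1/2}$.

\paragraph{Mollifiers and cut-off.}
Let $\vartheta^1,\vartheta^2$ be smooth probability densities on $\R^d$,
supported in $(-\frac12,\frac12)^d$ and in the unit ball respectively. We call
$\vartheta^{1,N}$ the periodisation of $N^{d\beta}\vartheta^1(N^\beta\,\cdot)$
and set
\[
\vartheta^N(x,v)=\vartheta^{1,N}(x)\,N^{d\alpha}\vartheta^2(N^\alpha v).
\]
The cut-off $\chi:\R^d\to\R^d$ is any bounded Lipschitz map equal to the
identity on $[-A,A]^d$.

\paragraph{Weighted spaces.}
The space $L^2_r$ has norm $\wn[r]{g}=\|\jv^rg\|_{L^2(\T^d\times\R^d)}$. If
$k\geq3$, then $2k-2>d$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:moment}
\Big\|\int_{\R^d}\jv\,|g|\dd v\Big\|_{L^2(\T^d)}\leq C\wn g .
\end{equation}

\paragraph{Bessel spaces and heat estimates.}
Let $p\in(d,\infty)$ and $\gamma\in(\frac dp,1)$. The space $H^\gamma_p$ has
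norm $\bn g=\|(I-\Delta)^{\gamma/2}g\|_{L^p(\T^d)}$. Set
\[
\kappa=\gamma-\frac dp,\qquad
\tilde\gamma=\max\Big\{\frac{\gamma+1}2,\
\frac\gamma2+\frac d2\Big(\frac12-\frac1p\Big)\Big\}.
\]
We use the following textbook facts~\cite{ST,Taylor,RRS}. The space
$H^\gamma_p$ embeds in the H\"older space $\mathcal C^\kappa(\T^d)$, and
$e^{t\Delta}$ is a contraction on $H^\gamma_p$. The Leray projector $P$ is
bounded on $L^2$ and on $L^p$, so that the smoothing estimates for the heat
semigroup give, for a matrix field $H$ and a vector field $h$,
\begin{equation}\label{eq:heat}
\bn{e^{t\Delta}P(\dive H+h)}\leq
Ct^{-\tilde\gamma}\big(\|H\|_{L^p}+\|h\|_{L^2}\big),\qquad 0<t\leq T .
\end{equation}

\paragraph{Solutions.}
A \emph{bounded weak solution} of \eqref{eq:PDE} is a distributional solution
with $u$ bounded, $F\geq0$ bounded, and $\jv^2F\in L^\infty([0,T];L^1)$. In
particular $F\in L^\infty([0,T];L^2_1)$. We always take the representative that
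is weakly continuous in time.

We say that $w$ \emph{solves the Stokes problem with sources $(H,h)$} if
\begin{equation}\label{eq:mild}
w_t=e^{t\Delta}w_0-\int_0^te^{(t-s)\Delta}P(\dive H_s+h_s)\dd s,
\qquad t\in[0,T].
\end{equation}
When $H,h\in L^\infty([0,T];L^2)$, every bounded divergence-free weak solution
of $\partial_tw-\Delta w+\nabla\Pi+\dive H+h=0$ satisfies \eqref{eq:mild},
because each of its Fourier coefficients solves a linear ODE. Recall also that
$(a\cdot\nabla)a'=\dive(a\otimes a')$ when $\dive a=0$.

A \emph{solution of \eqref{eq:Part}} is an adapted process such that, almost
surely, the particles satisfy their equations, $\sup_{t\leq T}\bn{u^N_t}$ is
finite, and the fluid equation holds in the form \eqref{eq:mild}.

\paragraph{The auxiliary PDE.}
As in~\cite{GOPR}, $(u^{(N)},F^{(N)})$ denotes a bounded weak solution, with
initial data $(u^\circ,F^\circ)$, of
\begin{equation}\label{eq:aux}
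\begin{cases}
\partial_tu^{(N)}-\Delta u^{(N)}+(u^{(N)}\cdot\nabla)\chi(u^{(N)})
 +\nabla\Pi^{(N)}+\int_{\R^d}b\,F^{(N)}\dd v=0,\\[2pt]
\dive u^{(N)}=0,\qquad \partial_tF^{(N)}=\mathcal L_tF^{(N)},
\end{cases}
\end{equation}
where
\[
b_t(x,v)=\chi\big(u^{(N)}_t(x)\big)-v,\qquad
\mathcal L_tg=-v\cdot\nabla_xg-\dive_v(b_tg)+\frac{\sigma_N^2}2\Delta_vg .
\]
The two deterministic errors are defined by
\begin{align*}
\rate^2&=\sup_{t\leq T}\bn{u^{(N)}_t-u_t}^2
 +\sup_{t\leq T}\wn{\vartheta^N*F^{(N)}_t-F_t}^2,\\
\ratet^2&=\sup_{t\leq T}\wn{\vartheta^N*F^{(N)}_t-F^{(N)}_t}^2 .
\end{align*}

\subsection{Main results}

\paragraph{Hypotheses.}

\begin{assumption}\label{as:PDE}
We have $p\in(d,\infty)$, $\gamma\in(\frac dp,1)$, $k\geq3$ and
$\tilde\gamma<1$; the last condition is automatic if $d=2$. The field
$u^\circ\in H^\gamma_p$ is divergence-free, and $F^\circ\in L^2_k$.
\end{assumption}

\begin{assumption}\label{as:part}
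We have $0<\beta<\alpha$, and $(\sigma_N)$ is a bounded sequence of positive
numbers. The initial data of \eqref{eq:Part} are $\mathcal F_0$-measurable, and
$u^{\circ,N}\in H^\gamma_p$ is divergence-free.
\end{assumption}

Constants $C$ may depend on $d,T,p,\gamma,k,\chi,\vartheta^1,\vartheta^2$,
$\sup_N\sigma_N$, $\bn{u^\circ}$ and $\wn{F^\circ}$. Constants $C_q$ may also
depend on $q$. All of them are deterministic and independent of $N$.

\paragraph{Main results.}
For $q\in[1,\infty)$, define the error, the initial error and the initial
moment by
\begin{align*}
\mathcal E_{N,q}&=\qn{\sup_{t\leq T}\bn{u^N_t-u_t}^2}
 +\qn{\sup_{t\leq T}\wn{F^N_t-F_t}^2},\\
\mathcal I_{N,q}&=\qn{\bn{u^{\circ,N}-u^\circ}^2}
 +\qn{\wn{F^N_0-\vartheta^N*F^\circ}^2},\\
\mathfrak m_{N,q}&=\qn{\frac1N\sum_{i=1}^N\langle V^i_0\rangle^{2k+2}},
\end{align*}
and set $\nu=1-d\beta-(d+4)\alpha$.

\begin{theorem}\label{th:Bessel}
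Under Assumptions~\ref{as:PDE} and~\ref{as:part}, consider any solution of
\eqref{eq:Part} and any bounded weak solutions of \eqref{eq:PDE} and
\eqref{eq:aux}. For every $q\in[1,\infty)$ and $N\geq1$,
\begin{equation}\label{eq:main}
\mathcal E_{N,q}\leq C_q\,e^{C\sigma_N^{-2}}\Big(\mathcal I_{N,q}
+N^{-2(\alpha-\beta)}+N^{-2\beta\kappa}+\mathfrak m_{N,q}N^{-\nu}
+\ratet^2\Big)+2\rate^2 .
\end{equation}
\end{theorem}

\begin{remark}[Comparison of the bounds]
Theorem~2.1 of~\cite{GOPR} is stated under hypotheses that contain ours. They
also include $\sigma_N\to\sigma$ and
$\delta:=\frac12-d\beta-(d+1)\alpha>0$. Its conclusion is
\begin{equation}\label{eq:GOPR}
\mathcal E_{N,q}\leq C_q\,\Gamma_N\Big(\mathcal I_{N,q}+N^{-2(\alpha-\beta)}
+N^{-2\beta\kappa+\varepsilon}+N^{-\delta}+\ratet^2\Big)+2\rate^2 .
\end{equation}
If $\sigma>0$, then $\varepsilon=0$ and $\Gamma_N=1$. If $\sigma=0$, then
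$\varepsilon>0$ is arbitrary, the constants may depend on it, and
\[
\Gamma_N=\frac1{1-\tilde\gamma}
\exp\Big(C_qT\big(1+\sigma_N^{-2}+\sigma_N^{-1/(1-\tilde\gamma)}\big)\Big).
\]
We have $\nu=2\delta+d\beta+(d-2)\alpha>2\delta$, and $\inf_N\sigma_N>0$ when
$\sigma>0$. Hence \eqref{eq:main} implies \eqref{eq:GOPR} in both cases as soon
as $\mathfrak m_{N,q}$ is bounded in $N$, or merely $O(N^{\nu-\delta})$. For
bounded $\mathfrak m_{N,q}$ the exponent of the noise term is more than
doubled. The factors $N^\varepsilon$ and
$\exp(C_qT\sigma_N^{-1/(1-\tilde\gamma)})$ disappear.
\end{remark}

\begin{remark}[Comparison of the hypotheses]\label{rk:hyp}
Two points in the hypotheses of~\cite{GOPR} need care.
\begin{enumerate}
\item The proof of \cite[Proposition~4.2]{GOPR}, in the bound on the term $I_3$,
uses $\sup_{N,i}\E\sup_{t\leq T}\langle V^i_t\rangle^m<\infty$ for every $m$.
At $t=0$ this is a hypothesis on the data, although it is not listed there. It
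implies $\sup_N\mathfrak m_{N,q}<\infty$, so Theorem~\ref{th:Bessel} covers
every case to which that proof applies. Proposition~\ref{prop:example} shows
that for large $k$ the bound \eqref{eq:GOPR} is false without some hypothesis of
this kind. We do not decide whether one is needed for small $k$.
\item In~\cite{GOPR} the compactly supported density $\vartheta^1$ is also
required to satisfy $|\nabla\vartheta^1|\leq C\vartheta^1$. No such density
exists: by Gr\"onwall's lemma along lines, a function with this property that
vanishes at one point vanishes everywhere. We do not use this condition.
\end{enumerate}
We also do not use the uniform bounds on $u^{\circ,N}$ and $F^N_0$, the high
moment of $F^\circ$, or the condition $\sigma_N\sqrt{\log N}\to\infty$ assumed
in~\cite{GOPR}. Under the last one, $e^{C\sigma_N^{-2}}=N^{o(1)}$. The existence
of solutions and the size of $\rate$ and $\ratet$ are treated separately
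in~\cite{GOPR}, and they play no role in the proof of \eqref{eq:main}.
\end{remark}

The same argument gives the estimate in energy norm of
\cite[Theorem~2.5]{GOPR}, without the additional hypothesis made there that
$\int F\dd v$ is bounded.

\begin{theorem}\label{th:energy}
In the setting of Theorem~\ref{th:Bessel}, let $A\geq\sup_{t\leq T}\sn{u_t}$.
Then
\[
\qn{\sup_{t\leq T}\|u^N_t-u_t\|_{L^2}^2
+\int_0^T\|\nabla(u^N_t-u_t)\|_{L^2}^2\dd t}
\]
is at most $C$ times the right-hand side of \eqref{eq:main}.
\end{theorem}

\section{Preliminary results on the PDE system}\label{sec:PDE}

\subsection{Two linear estimates}

The first lemma is the usual weighted energy estimate for the kinetic equation,
in the spirit of~\cite{Degond}, extended to weak solutions by regularisation as
in~\cite{DL}. About $b$, it uses only that $b+v$ is bounded and independent
of~$v$.

\begin{lemma}\label{lem:kin}
Let $g\in L^\infty([0,T];L^2_1)$, $g_0\in L^2_k$ and
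$R,Q\in L^2([0,T];L^2_k)$. Suppose that, for every $t\leq T$,
\begin{equation}\label{eq:lin}
g_t=g_0+\int_0^t\big(\mathcal L_sg_s+\dive_vR_s+Q_s\big)\dd s
\end{equation}
in the sense of distributions. Then, for every $t\leq T$,
\[
\wn{g_t}^2\leq C\wn{g_0}^2
+C\sigma_N^{-2}\int_0^t\big(\wn{R_s}^2+\wn{Q_s}^2\big)\dd s .
\]
\end{lemma}

\begin{proof}
For $L\geq1$ let $W=\min(\jv,L)^{2k}$. This weight is bounded and Lipschitz,
and $|\nabla W|\leq2kW/\jv$. Hence $|\nabla W|+|b\cdot\nabla W|\leq CW$,
uniformly in $L$.

Assume first that the derivatives of $g$ in $z$ up to order two belong to
$L^\infty([0,T];L^2_1)$, and that $R$, $\dive_vR$ and $Q$ belong to
$L^2_{t,z}$. Multiply the equation by $2Wg$ and integrate by parts in $z$. The
transport in $x$ contributes nothing, and we get
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int Wg^2+\sigma_N^2\int W|\nabla_vg|^2
={}&\int(d\,W+b\cdot\nabla W)\,g^2+2\int g\,(WQ-R\cdot\nabla W)\\
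&-\int\big(\sigma_N^2\,g\nabla W+2WR\big)\cdot\nabla_vg .
\end{align*}
By Young's inequality, the last line is at most
\[
\sigma_N^2\int W|\nabla_vg|^2+C\int Wg^2+2\sigma_N^{-2}\int W|R|^2,
\]
and the other two terms on the right are at most $C\int W(g^2+|R|^2+Q^2)$.
Since $(\sigma_N)$ is bounded, Gr\"onwall's lemma yields
\begin{equation}\label{eq:W}
\int Wg_t^2\leq C\int Wg_0^2
+C\sigma_N^{-2}\int_0^t\!\!\int W\big(|R_s|^2+Q_s^2\big)\dd s .
\end{equation}

In general, keep $N$ fixed and set $g^n=\vartheta^n*g$. This function solves
\eqref{eq:lin} with the sources
\[
R^n=\vartheta^n*R+b\,g^n-\vartheta^n*(bg),\qquad
Q^n=\vartheta^n*Q+(v\cdot\nabla_x\vartheta^n)*g,
\]
and $(g^n,R^n,Q^n)$ has the regularity used above. As $n\to\infty$, both
$bg^n$ and $\vartheta^n*(bg)$ tend to $bg$ in $L^2_{t,z}$, because
$|b|\leq C\jv$ and $\jv g\in L^2_{t,z}$. Moreover
$\|v\cdot\nabla_x\vartheta^n\|_{L^1}\leq Cn^{\beta-\alpha}\to0$. Thus
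$(R^n,Q^n)\to(R,Q)$ in $L^2_{t,z}$, and \eqref{eq:W} passes to the limit. Let
$L\to\infty$ to conclude.
\end{proof}

The second lemma concerns the fluid. Its proof uses Bielecki's exponential
weight.

\begin{lemma}\label{lem:fluid}
Let $w$ be a bounded solution of the Stokes problem with sources $(H,h)$, with
$w_0\in H^\gamma_p$. Suppose that
$\|H_t\|_{L^p}+\|h_t\|_{L^2}\leq K(\sn{w_t}+\eta_t)$ for a constant $K$ and a
nondecreasing function $\eta:[0,T]\to[0,\infty)$. Then, with $C$ depending also
on $K$,
\[
\bn{w_t}\leq C\big(\bn{w_0}+\eta_t\big),\qquad t\leq T .
\]
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{eq:heat} and $\tilde\gamma<1$, for $r\leq t$,
\[
\bn{w_r}\leq\bn{w_0}+C\eta_t+C\int_0^r(r-s)^{-\tilde\gamma}\sn{w_s}\dd s .
\]
In particular $Y=\sup_{r\leq t}e^{-\lambda r}\bn{w_r}$ is finite for every
$\lambda>0$. Inserting $\sn{w_s}\leq Ce^{\lambda s}Y$ gives
$Y\leq\bn{w_0}+C\eta_t+C\lambda^{\tilde\gamma-1}Y$. Choose $\lambda$ so that
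$C\lambda^{\tilde\gamma-1}\leq\frac12$.
\end{proof}

\subsection{Bounds on the auxiliary PDE}

Lemma~\ref{lem:kin} with $R=0$ and $Q=0$ gives $\wn{F^{(N)}_t}\leq C$. The
field $u^{(N)}$ solves the Stokes problem with sources
$H=u^{(N)}\otimes\chi(u^{(N)})$ and $h=\int bF^{(N)}\dd v$. Here
$|H|\leq C|u^{(N)}|$, and $\|h\|_{L^2}\leq C$ by \eqref{eq:moment}. So
Lemma~\ref{lem:fluid} applies with $\eta=1$, and
\begin{equation}\label{eq:auxbound}
\sup_{t\leq T}\big(\bn{u^{(N)}_t}+\wn{F^{(N)}_t}\big)\leq C .
\end{equation}

\section{Preliminary results on the fluid-particle system}\label{sec:part}

From now on we write
\[
w=u^N-u^{(N)},\qquad f=F^N-F^{(N)},\qquad
\epsilon_N=N^{-(\alpha-\beta)}+N^{-\beta\kappa},\qquad
\theta^i_t(z)=\vartheta^N(z-Z^i_t).
\]

\subsection{Equation satisfied by \texorpdfstring{$F^N$}{FN}}

It\^o's formula gives
\[
\mathrm d\theta^i_t=\Big(-V^i_t\cdot\nabla_x\theta^i_t-\dive_v(b^i_t\theta^i_t)
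+\frac{\sigma_N^2}2\Delta_v\theta^i_t\Big)\dd t
-\sigma_N\nabla_v\theta^i_t\cdot\mathrm dB^i_t .
\]
We average over $i$, and replace $V^i_t$ by $v$ and $b^i_t$ by $b_t(z)$. This
produces two remainders and a local martingale:
\begin{gather*}
R_t=\frac1N\sum_{i=1}^N(b_t-b^i_t)\,\theta^i_t,\qquad
Q_t=\frac1N\sum_{i=1}^N(v-V^i_t)\cdot\nabla_x\theta^i_t,\\
M_t=-\frac{\sigma_N}N\sum_{i=1}^N\int_0^t\nabla_v\theta^i_s\cdot\mathrm dB^i_s .
\end{gather*}
The stochastic integral is taken in the separable Hilbert space $\mathcal H$
with norm
\[
\|g\|_{\mathcal H}^2=\wn[k+1]{g}^2+\wn[k+1]{\nabla_{x,v}g}^2,
\]
in which its integrands are continuous and adapted. Testing against a countable
dense family of test functions, we find that almost surely, for all $t\leq T$,
\begin{equation}\label{eq:FN}
F^N_t=F^N_0+\int_0^t\big(\mathcal L_sF^N_s+\dive_vR_s+Q_s\big)\dd s+M_t .
\end{equation}
Since $\int\theta^i_t\dd v=\vartheta^{1,N}(x-X^i_t)$, the drag in the fluid
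equation involves the same remainder:
\begin{equation}\label{eq:drag}
\frac1N\sum_{i=1}^Nb^i_t\,\vartheta^{1,N}(x-X^i_t)
=\int_{\R^d}\big(b_tF^N_t-R_t\big)\dd v .
\end{equation}

\subsection{Estimate on the remainders}

The next lemma is the step that makes \emph{a priori} estimates on $u^N$ and
$F^N$ unnecessary.

\begin{lemma}\label{lem:rem}
Almost surely, for all $t\leq T$,
\[
\wn{R_t}+\wn{Q_t}\leq C\big(\epsilon_N+\sn{w_t}+\wn{f_t}\big).
\]
\end{lemma}

\begin{proof}
We omit $t$. On the support of $\theta^i$, the point $x$ is within distance
$CN^{-\beta}$ of $X^i$, and $|v-V^i|\leq N^{-\alpha}$. By \eqref{eq:auxbound},
$u^{(N)}$ is bounded in $\mathcal C^\kappa$. As $\chi$ is bounded and
Lipschitz, we have on this support
\begin{align*}
|b(z)-b^i|&\leq\big|\chi(u^{(N)}(x))-\chi(u^{(N)}(X^i))\big|
+\big|\chi(u^{(N)}(X^i))-\chi(u^N(X^i))\big|+|v-V^i|\\
&\leq C\big(\epsilon_N+1\wedge\sn w\big).
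\end{align*}
Since $\theta^i\geq0$, it follows that $|R|\leq C(\epsilon_N+1\wedge\sn w)F^N$.

For $Q$, let $\pi$ be the uniform probability measure on $[-1,1]^d$. Then
$\pi*\vartheta^1=2^{-d}$ on the support of $\vartheta^1$, so
$|\nabla\vartheta^1|\leq C\,\pi*\vartheta^1$ everywhere. After rescaling and
periodisation this reads
$|\nabla\vartheta^{1,N}|\leq CN^\beta\,\pi^N*\vartheta^{1,N}$, for a
probability measure $\pi^N$ on $\T^d$. Hence
$|Q|\leq CN^{\beta-\alpha}\,\pi^N*F^N$. This convolution acts on $x$ only, so
it is a contraction of $L^2_k$.

Finally $\wn{F^N}\leq C+\wn f$ by \eqref{eq:auxbound}, and $\epsilon_N\leq2$.
Therefore
\[
\wn R+\wn Q\leq C\big(\epsilon_N+1\wedge\sn w\big)\big(1+\wn f\big)
\leq C\big(\epsilon_N+\sn w+\wn f\big).\qedhere
\]
\end{proof}

\subsection{Estimate on the martingale}

\begin{lemma}\label{lem:mart}
Let $M^*=\sup_{t\leq T}\|M_t\|_{\mathcal H}$. For every $q\in[1,\infty)$,
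\[
\|(M^*)^2\|_{L^q(\Omega)}\leq C_q\,\mathfrak m_{N,q}\,N^{-\nu}.
\]
\end{lemma}

\begin{proof}
We have $\|\vartheta^N\|_{L^2}^2\leq CN^{d(\alpha+\beta)}$, and each derivative
multiplies this bound by at most $CN^{2\alpha}$. Hence
$\|\nabla_v\theta^i_s\|_{\mathcal H}^2\leq
CN^{d\beta+(d+4)\alpha}\langle V^i_s\rangle^{2k+2}$. The $B^i$ are independent,
so the scalar quadratic variation of $M$ satisfies
\[
[M]_T=\frac{\sigma_N^2}{N^2}\sum_{i=1}^N\int_0^T
\|\nabla_v\theta^i_s\|_{\mathcal H}^2\dd s
\leq CN^{-\nu}\,\frac1N\sum_{i=1}^N\sup_{s\leq T}\langle V^i_s\rangle^{2k+2}.
\]
Since $\chi$ is bounded, variation of constants in the equation for
$V^i-\sigma_NB^i$ gives
\begin{equation}\label{eq:V}
\sup_{t\leq T}|V^i_t-e^{-t}V^i_0|\leq C\Big(1+\sup_{t\leq T}|B^i_t|\Big).
\end{equation}
As $\mathfrak m_{N,q}\geq1$, we obtain
$\|[M]_T\|_{L^q(\Omega)}\leq C_q\mathfrak m_{N,q}N^{-\nu}$. We conclude with the
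Burkholder--Davis--Gundy inequality $\E(M^*)^{2q}\leq C_q\E[M]_T^q$, which holds
for every local martingale starting from $0$ in a separable Hilbert space
\cite[Theorem~1.1]{MR}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Convergence in Bessel norm: Proof of Theorem~\ref{th:Bessel}}

In the first two steps we fix a realisation outside a null set, and write
\[
\phi_t=\sup_{s\leq t}\wn{f_s},\qquad
\Lambda=\bn{w_0}+\wn{f_0}+\epsilon_N+M^* .
\]
Both are finite, by \eqref{eq:auxbound} and the continuity of the paths of the
$Z^i$ and of $M$.

\paragraph{Step 1 -- The fluid.}
By \eqref{eq:drag}, $w$ solves the Stokes problem with sources
\[
H=w\otimes\chi(u^N)+u^{(N)}\otimes\big(\chi(u^N)-\chi(u^{(N)})\big),\qquad
h=\int_{\R^d}(bf-R)\dd v .
\]
From \eqref{eq:auxbound}, \eqref{eq:moment} and Lemma~\ref{lem:rem},
\begin{equation}\label{eq:sources}
\|H_t\|_{L^p}+\|h_t\|_{L^2}\leq C\big(\sn{w_t}+\epsilon_N+\phi_t\big).
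\end{equation}
Lemma~\ref{lem:fluid} with $\eta=\epsilon_N+\phi$ then gives
\begin{equation}\label{eq:w}
\bn{w_t}\leq C(\Lambda+\phi_t).
\end{equation}

\paragraph{Step 2 -- The density.}
By \eqref{eq:FN} and \eqref{eq:aux}, the function $g=f-M$ starts from $f_0$ and
satisfies $\partial_tg=\mathcal Lg+\mathcal LM+\dive_vR+Q$. This is
\eqref{eq:lin} with the sources
\[
R-bM+\frac{\sigma_N^2}2\nabla_vM\qquad\text{and}\qquad Q-v\cdot\nabla_xM .
\]
By Lemma~\ref{lem:rem}, \eqref{eq:w} and the definition of $\mathcal H$, their
$L^2_k$ norms at time $s$ are at most $C(\Lambda+\phi_s)$. Since
$\wn{f_t}\leq\wn{g_t}+M^*$, Lemma~\ref{lem:kin} yields
\[
\Lambda^2+\phi_t^2\leq C\Lambda^2
+C\sigma_N^{-2}\int_0^t(\Lambda^2+\phi_s^2)\dd s .
\]
Gr\"onwall's lemma and \eqref{eq:w} now give the pathwise estimate
\begin{equation}\label{eq:pathwise}
\sup_{t\leq T}\bn{w_t}^2+\sup_{t\leq T}\wn{f_t}^2
\leq Ce^{C\sigma_N^{-2}}\Lambda^2 .
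\end{equation}

\paragraph{Step 3 -- Conclusion.}
We have $\wn{f_0}\leq\wn{F^N_0-\vartheta^N*F^\circ}+\ratet$. With
Lemma~\ref{lem:mart}, this gives
\begin{equation}\label{eq:Lambda}
\|\Lambda^2\|_{L^q(\Omega)}\leq C_q\big(\mathcal I_{N,q}+\epsilon_N^2
+\mathfrak m_{N,q}N^{-\nu}+\ratet^2\big).
\end{equation}
By the triangle inequality,
\begin{align*}
\bn{u^N_t-u_t}^2&\leq2\bn{w_t}^2+2\bn{u^{(N)}_t-u_t}^2,\\
\wn{F^N_t-F_t}^2&\leq2\big(\wn{f_t}+\ratet\big)^2
+2\wn{\vartheta^N*F^{(N)}_t-F_t}^2 .
\end{align*}
In each line, take the supremum in $t$ and then the $L^q(\Omega)$ norm. The
last terms of the two lines add up to $2\rate^2$. The other terms are bounded
by \eqref{eq:pathwise} and \eqref{eq:Lambda}. This proves \eqref{eq:main}.\qed

\subsection{Convergence in energy norm: Proof of Theorem~\ref{th:energy}}

We may assume $\rate<\infty$. Since $\chi(u)=u$, the field $w'=u^{(N)}-u$ solves
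the Stokes problem with sources
\begin{align*}
H'&=w'\otimes\chi(u)+u^{(N)}\otimes\big(\chi(u^{(N)})-\chi(u)\big),\\
h'&=\int(\chi(u)-v)(F^{(N)}-F)\dd v
+\big(\chi(u^{(N)})-\chi(u)\big)\int F^{(N)}\dd v .
\end{align*}
By \eqref{eq:moment} and \eqref{eq:auxbound}, their $L^2$ norms are at most
$C(\rate+\ratet)$. The energy inequality for the linear Stokes problem, applied
to $U=u^N-u=w+w'$, reads
\[
\sup_{t\leq T}\|U_t\|_{L^2}^2+\int_0^T\|\nabla U_t\|_{L^2}^2\dd t
\leq C\|w_0\|_{L^2}^2
+C\int_0^T\big(\|H_t+H'_t\|_{L^2}^2+\|h_t+h'_t\|_{L^2}^2\big)\dd t .
\]
By \eqref{eq:sources} and \eqref{eq:pathwise}, the right-hand side is at most
$Ce^{C\sigma_N^{-2}}\Lambda^2+C(\rate^2+\ratet^2)$. The result follows from
\eqref{eq:Lambda}.\qed

\appendix

\section{A condition on the initial velocities is needed}\label{app}

We justify here the first point of Remark~\ref{rk:hyp}. In the example, a small
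group of very fast particles starts from an unusually regular arrangement.
The noise spreads the group, and the weight $\jv^k$ then makes the individual
particles visible.

Take $\sigma_N=\sigma=1$ and $u^{\circ,N}=u^\circ=0$. Let
$d\beta+(d+1)\alpha<\frac12$ and $m=p+d(p-1)$, with mollifiers as in
Section~\ref{subsec:not}. When $F^\circ$ is an even function of $v$ alone,
\eqref{eq:PDE} and \eqref{eq:aux} are solved by $u=u^{(N)}=0$ and
$F_t=F^{(N)}_t=\mathsf S_tF^\circ$, where $\mathsf S$ is the
Ornstein--Uhlenbeck semigroup acting on densities. For deterministic initial
particles, what remains of Assumptions~1 and~2 of~\cite{GOPR} is
\begin{equation}\label{eq:listed}
F^\circ\in L^\infty\cap L^2_k,\qquad \int\jv^mF^\circ<\infty,\qquad
\sup_N\wn{F^N_0}<\infty .
\end{equation}

\begin{proposition}\label{prop:example}
Let $k\geq4m$. There are an even probability density $F^\circ(v)$ and
deterministic initial particles for which \eqref{eq:listed} holds and
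\eqref{eq:GOPR} fails, whatever the constant.
\end{proposition}

\begin{proof}
\emph{The density.} For large $N$ set
\[
\ell=\log N,\quad D=\ell^{-2d-2},\quad \Theta=N^{d(\alpha+\beta)}\leq N^{1/2},
\quad n=2\lceil\ell N^\beta\rceil^d\lceil\ell^{-2}N^\alpha\rceil^d
\asymp\ell^{-d}\Theta .
\]
Every negative power of $N$ is $o(D)$, and
$\wn{\vartheta^N(\cdot-z')}^2\asymp\Theta\langle v'\rangle^{2k}$ for
$z'=(x',v')$. Define $r>0$ by $nN^{-2}\Theta r^{2k}=D$, so that
$N^{1/2}\leq r^{2k}\leq N^2$. Let $K=re_1+[0,\ell^{-3}]^d$. Let $g_N$ be the
function of mass $n/N$ that is constant on $\T^d\times(K\cup-K)$ and zero
elsewhere. Direct computation gives
\[
\sn{g_N}+\int\jv^mg_N\leq CN^{-1/4},\qquad \wn{g_N}\leq C\ell^{-1},\qquad
\Big(\int\jv^kg_N\Big)^2\leq C\ell^{-d}D .
\]
Take $N_1$ large and $N_{j+1}=\lceil\exp(N_j^2)\rceil$, and set
\[
F^\circ=c\,\mathbf 1_{[-1/2,1/2]^d}(v)+\sum_{j\geq1}g_{N_j},
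\]
with $c\in(\frac12,1)$ chosen to make the mass equal to one. The first two
conditions in \eqref{eq:listed} hold. From now on $N=N_j$ with $j\to\infty$.
Write $F^\circ=G+g_N+G'$, where $G'=\sum_{i>j}g_{N_i}$. The growth of $(N_j)$
gives
\[
\int\jv^{2k}G\leq C\ell,\qquad \int G'+\wn{G'}\leq CN^{-2}.
\]

\emph{The deterministic errors.} Each summand of $G+g_N$ is a multiple of the
indicator of one or two cubes in $v$, of side at least $\ell^{-3}$.
Mollification changes it only within distance $N^{-\alpha}$ of their
boundaries. Hence
$\wn{\vartheta^N*F^\circ-F^\circ}^2\leq C(\ell^3N^{-\alpha}+N^{-4})$. The
function $\vartheta^N*F-F$ solves \eqref{eq:lin} with $Q=0$ and
$R=-(v\vartheta^N)*F$, and $\wn{R_t}\leq CN^{-\alpha}$. By
Lemma~\ref{lem:kin}, $\rate^2=\ratet^2=o(D)$.

\emph{The particles.} The support of $g_N$ splits into $n$ congruent boxes, with
sides at most $N^{-\beta}/\ell$ in $x$ and $N^{-\alpha}/\ell$ in $v$. Draw one
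particle uniformly in each box and $N-n$ particles with density $G/\int G$, all
independently. Then $\E F^N_0=\vartheta^N*(g_N+\lambda G)$ with
$\lambda=1+O(N^{-2})$. If $z'$ and $z''$ lie in the same box, then
$\wn{\vartheta^N(\cdot-z')-\vartheta^N(\cdot-z'')}^2\leq
C\ell^{-2}\Theta r^{2k}$. Adding the squared bias and the variances, we get
\[
\E\wn{F^N_0-\vartheta^N*F^\circ}^2
\leq C\big(N^{-4}+\ell^{-2}D+\ell\,\Theta/N\big)=o(D).
\]
Fix a realisation for which the squared norm is at most its mean. For $N$
outside the sequence $(N_j)$, sample instead uniformly on
$\T^d\times[-\frac12,\frac12]^d$ and fix a realisation with $\wn{F^N_0}\leq C$.
Now \eqref{eq:listed} holds, and along $(N_j)$ the right-hand side of
\eqref{eq:GOPR} is $o(D)$.

\emph{The error at time $T$.} Let $E=\{|v|\geq e^{-T}r/2\}$. By \eqref{eq:V},
for large $j$, each of the $n$ particles started in a box has $\theta^i_T$
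supported in $E$ with probability at least $\frac12$. The $\theta^i_T$ are
nonnegative, so for some $c_1>0$,
\[
\E\wn{\mathbf 1_EF^N_T}^2\geq\frac1{N^2}\sum_{i=1}^N\E\wn{\mathbf 1_E\theta^i_T}^2
\geq c_1\,nN^{-2}\Theta r^{2k}=c_1D .
\]
On the other hand, for $g=g(v)$, the function $\mathsf S_Tg$ is a mixture of
Gaussians of fixed variance, centred at $e^{-T}v'$ with weight $g(v')\dd v'$.
Hence $\wn[s]{\mathsf S_Tg}\leq C\int\jv^s|g|$ for $s\in\{k,k+1\}$. Using this
for $G$ and $g_N$, and Lemma~\ref{lem:kin} for $G'$, we find
\begin{align*}
\wn{\mathbf 1_EF_T}
&\leq Cr^{-1}\wn[k+1]{\mathsf S_TG}+\wn{\mathsf S_Tg_N}+\wn{\mathsf S_TG'}\\
&\leq C\big(\ell/r+\ell^{-d/2}D^{1/2}+N^{-2}\big)=o(D^{1/2}).
\end{align*}
Therefore $\mathcal E_{N,q}\geq\E\wn{F^N_T-F_T}^2\geq c_1D/4$ for large $j$,
which contradicts \eqref{eq:GOPR}.
\end{proof}

\end{document}
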